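# The character degree graphs of solvable groups, up to complete vertices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are finite and solvable. The degree graph $\Delta(G)$ has as vertex set $\rho(G)$ the primes dividing irreducible character degrees of $G$. Two primes are adjacent when their product divides a degree. A graph *occurs* if it is isomorphic to some $\Delta(G)$. A vertex is *complete* if it is adjacent to all others.

Deciding which graphs occur is a central problem of the subject. The best previous results are these.

* The complement of $\Delta(G)$ is bipartite [1].
* If $\Delta(G)$ has two components, of sizes $a\le b$, then $b\ge 2^a-1$ [15]. An analogous inequality holds in diameter three [4, 16] and is refined in [5].
* Several special families have been excluded or constructed; see [3, 10].
* The classification is complete only up to four vertices. On 5, 6, 7, 8 vertices, 9, 15, 24, 39 graphs are known to occur, and 1, 9, 44, 204 are undecided [13, 2, 11, 14].

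We solve the problem up to the number of complete vertices, and exactly for at most eight vertices.

Call a connected graph *tame* if it has a bipartition $(A,B)$ such that the neighbourhoods of vertices of $A$ that differ from $B$ are either all equal or pairwise disjoint. A *star* is a graph $K_{1,b}$ with $b\ge0$. For $b,c\ge1$, let $\Lambda(b,c)$ be $K_{2,b}$ with $c$ pendant vertices attached to one vertex of the first side.

**Theorem A.** For a finite graph $\Delta$ the following are equivalent.

1. $\Delta$ is an induced subgraph of a graph that occurs.
2. The join of $\Delta$ with $K_m$ occurs for all large $m$.
3. Every component of the complement of $\Delta$ is tame.

**Theorem B.** Let $\Delta(G)$ have $m$ complete vertices, and let $\mathcal C$ be a component of its complement that is not a star. The sizes of the two sides of $\mathcal C$ can be named $a,b$ so that the following hold.

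1. If $\mathcal C$ is complete bipartite, then either $b+m\ge2^a-1$, or $b+m=2^a-2$ and $m\ge 2^{a-1}-1$.
2. Otherwise $b+m\ge2^a$. If moreover $a=2$, then $\mathcal C=\Lambda(b-c,c)$ with $c+m\ge3$.

**Theorem C.** A graph with at most eight vertices, $m$ of them complete, occurs if and only if every component of its complement is a star, or $K_{2,b}$ with $b+m\ge3$, or $\Lambda(b,c)$ with $c+m\ge3$. On 5, 6, 7, 8 vertices, exactly 9, 17, 28, 47 graphs occur.

This decides all 258 open cases.

**Corollary D.** A degree graph of diameter three is obtained from a four-vertex path by replacing its vertices with cliques $\alpha,\beta,\gamma,\delta$, consecutive cliques being completely joined. The sizes $|\alpha|,|\beta|$ on the smaller side can be any positive integers.

This answers Questions 1.2, 1.3 and 1.5 of [5]. We do not determine the least $m$ in Theorem A(2) for arbitrary graphs.

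**Method.** We start from the idea used by Dolfi, Pacifici, Sanus and Sotomayor [6] for cut-vertices of non-solvable groups. A missing edge forces the stabilizer of every nonzero vector in some module to contain a Sylow subgroup as a normal subgroup. This is their condition $\mathcal N_q$, and counting and primitive prime divisors then identify the module. We extend the count from one module to the conjugacy classes of a whole normal $r$-subgroup. This bounds every layer of its Lie ring, which we analyse by weights in the manner of Higman [7].

## 2. Orienting the non-edges

Write $p\perp q$ if $p,q$ are distinct non-adjacent vertices. The letters $Q,S,S',U$ denote Sylow subgroups for the primes $q,s,s',u$.

Put $N_p=O^{p'}(G)$ and $R_p=O^p(N_p)$, and write $R_p(H)$ for other groups $H$. Then $R_s=[R_s,S]$, and $R_s$ has no nontrivial $s$-quotient. Call $p$ *closed* if $R_p=1$, that is, if the Sylow $p$-subgroup is normal. By Itô's theorem, $p\notin\rho(G/M)$ if and only if $N_p'\le M$.

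A subgroup of $H$ is *$s$-full* if it contains an abelian Sylow $s$-subgroup of $H$ as a normal subgroup. The theorems of Clifford and Gallagher give:

**(2.1)** If $M\trianglelefteq G$ and $\theta\in{\rm Irr}(M)$ extends to its stabilizer $G_\theta$, the degrees over $\theta$ are $\theta(1)|G:G_\theta|\psi(1)$ with $\psi\in{\rm Irr}(G_\theta/M)$. So $s$ divides none of them exactly when $s\nmid\theta(1)$ and $G_\theta/M$ is $s$-full in $G/M$.

We use three facts from [4, Lemmas 3.6, 3.5, 3.2]. Here $F=\mathbb F_{r^n}$ with $r$ prime.

* **(F1)** Let $H$ act faithfully on $W$, with $S\neq1$. Suppose that the stabilizer of each $w\ne1$ contains a conjugate of $S$ as a normal subgroup. Then either $s=3$ and $W\cong C_3^2$, or $W\cong F$, $H\le\Gamma L_1(F)$, and $S$ contains no nontrivial field multiplication.
* **(F2)** Let $H\le\Gamma L_1(F)$, and let $S\ne1$ contain no nontrivial multiplication. Every vector is fixed by a conjugate of $S$ if and only if $s\nmid r^n-1$ and $H$ contains the group of multiplications of order $(r^n-1)/(r^{n/|S|}-1)$. That group is then $[F^\times,S]$.
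* **(F3)** If also $|S|\ge3$, no composition factor of $\bigwedge^2_{\mathbb F_r}F$ under that group is trivial or isomorphic to $F$.

**Lemma 1.** Let $H$ act on an abelian group $W\neq1$, with $H_w$ $s$-full for all $w\ne1$. Put $K=C_H(W)$ and $R=R_s(H)$. Either $S\le K$ and $S$ is abelian and normal in $H$, or $K$ normalizes $S$, centralizes $R$, and one of the following holds.

(a) $s=3$, $W\cong C_3^2$, $R$ is a 2-group inducing $Q_8$, and $R/R'\cong C_2^2$.

(b) $W\cong F$, $H/K\le\Gamma L_1(F)$, $s\mid n$, $s\nmid r^n-1$, and $R$ acts faithfully and irreducibly as $[F^\times,S]$.

*Proof.* Since $K\le H_w$, it normalizes $S$. Assume $S\not\le K$. The normal closure of $S$ centralizes $K\cap S=O_s(K)$ and $K/O_s(K)$. It therefore induces an $s$-group on $K$, so $R$ centralizes $K$.

By (F1) and (F2), $R$ induces $Q_8$ or $[F^\times,S]$. Hence $R$ is nilpotent, and so it is an $s'$-group. Now $[R\cap K,S]\le R\cap S=1$ and $C_{R/R'}(S)=1$, so $R\cap K\le R'$. This gives the stated structure of $R$. Finally, $[F^\times,S]$ is too large to lie in a proper subfield. ∎

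**Lemma 2.** If $N_p'/M$ is a chief factor and $\chi\in{\rm Irr}(G/M)$ is nontrivial on it, then $p\mid\chi(1)$. If $p\perp q$, one of $N_p',N_q'$ properly contains the other.

*Proof.* By Itô's theorem, the constituents of $\chi_{N_p}$ have $p$-power degree, and they are nonlinear.

If $N_p',N_q'$ are equal or incomparable, some quotient of $G$ has both images minimal normal. For any two nontrivial normal subgroups, some irreducible character is nontrivial on both. Its degree is then divisible by $pq$. ∎

Write $q\prec s$ if $q\perp s$ and $N_q'<N_s'$. In that case we call $q$ *lower*.

**Lemma 3.** Let $q\prec s$ with $q$ not closed, and put $P=R_q$.

* $V=P/P'$ is a complemented noncyclic chief factor, and $G/P$ acts on ${\rm Irr}(V)$ as in Lemma 1(a) or (b).
* $R_s$ is not nilpotent, and $s$ is not lower.
* In type (a), $q=2$ and $R_s/R_s'\cong C_2^2$. In type (b), $R_s'=P$ and $R_s/P$ is cyclic.

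*Proof.* The group $V$ is a $q'$-group with $C_V(Q)=1$. It is complemented by the Frattini argument, and its nontrivial characters have orbit lengths divisible by $q$. By (2.1), their stabilizers are $s$-full.

As $N_s'\not\le P$, Lemma 1(a) or (b) holds. Thus $[P,R_s]P'=P$, whence $P=[P,R_s]\le R_s'$. This proves everything except that $s$ is not lower.

If $s\prec u$, then $R_s/R_s'$ is a noncyclic chief factor on which $U$ acts nontrivially. This forces type (a) and $u=2=q$, which is absurd. ∎

In particular:

**(2.2)** If $R_u/M$ is nontrivial and cyclic for some $M\trianglelefteq G$, then $u$ is not lower.

**Lemma 4.** Let $p$ be closed, with Sylow subgroup $E$, and let $p\perp u$. Put $M=E'/\gamma_3(E)$. Then $p\prec u$, $E'\le R_u$, and one of the following holds.

(i) $R_u\le E$, and $U$ is abelian and centralizes $M$.

(ii) $G/E$ acts on ${\rm Irr}(M)$ as in Lemma 1(b) for the prime $u$, and $1\ne R_u'\le E$.

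In particular, $u$ has only one closed non-neighbour.

*Proof.* If $N_u'\le E'\le\Phi(G)$, then $U$ is normal and abelian, which is false. So $p\prec u$ and $E'\le R_u$.

Over each nontrivial $\lambda\in{\rm Irr}(M)$ lies a nonlinear character of $E$ with the same stabilizer [8, 13.28]. Apply (2.1) and Lemma 1, noting that $u\ne p$. In either case $R_u$ determines $p$. ∎

The next lemma is essentially due to Isaacs [9]. Here and later we use that a coprime solvable operator group acts isomorphically on classes and on irreducible characters [8, 13.24].

**Lemma 5.** Let $U$ act coprimely on a nonabelian $r$-group $E=[E,U]$, fixing all nonlinear characters. Then $E$ has class two, $U$ centralizes $E'$, and $[x,E]=E'$ for all $x\notin E'$.

*Proof.* Exactly $|E:E'|-1$ characters are moved, and hence exactly that many classes. All classes outside $E'$ are moved. So these classes are the cosets of $E'$, and all classes inside $E'$ are fixed.

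Thus $U$ centralizes $\gamma_2/\gamma_3$ and $\gamma_3/\gamma_4$. The latter is a quotient of $E/E'\otimes\gamma_2/\gamma_3$, which has no nontrivial fixed points. So $\gamma_3=1$. ∎

## 3. The subgroup attached to a component

Fix a component $\mathcal C$ of the complement of $\Delta(G)$ that is not a star. By Lemma 4, it contains a pair $q\prec s$ with $q$ not closed. Put $P=R_q$, $H=G/P$, $V=P/P'$ and $|V|=r^n$.

If $p\prec q$, then $p$ is closed, by Lemma 3. By (2.2), case (i) of Lemma 4 holds, so $P$ is a $p$-group and $p=r$.

Suppose the pair has type (a). Then 3 is the only non-neighbour of 2. Since $R_3/R_3'\cong C_2^2$ and $R_3$ maps onto $Q_8$, Lemmas 3 and 4 show that 2 is the only non-neighbour of 3. This makes $\mathcal C$ a star. So the pair has type (b).

Identify $V$ with $F$, so that $G$ acts semilinearly. Define
$$B=\{q: q\text{ is lower and }R_q=P\},\qquad A=\{s: q\prec s\text{ for some }q\in B\}.$$
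For $s\in A$, the group $X_s=R_s/P$ acts faithfully as $[F^\times,S]$. Lemmas 3 and 4 give:

**(3.1)** Non-neighbours of primes in $A$ lie in $B$, and conversely. The only possible exception is $r$, when $r$ is closed and $P$ is an $r$-group.

Moreover, $q\notin\rho(H)$ for $q\in B$. Otherwise Lemma 4 applies to $H$ and gives $1\ne Q'\le X_s$. Its case (i) contradicts $C_{X_s}(S)=1$, and its case (ii) contradicts $X_s'=1$. So all Sylow subgroups of $H$ for primes in $A\cup B$ are abelian.

**Lemma 6.** $P$ is an $r$-group.

*Proof.* Suppose not. By (3.1), some $q\in B$ has two non-neighbours $s,s'\in A$. Pass to a quotient in which $W=O^r(P)$ is minimal normal. Put $\Gamma=G/W$ and $E=P/W$, so that $E/E'=V$.

The group $E$ fixes no nontrivial element of $\widehat W={\rm Irr}(W)$, and $W$ is complemented. So (2.1) applies to every $\mu\in\widehat W$.

If $r\in\{s,s'\}$, every $\Gamma_\mu$ with $\mu\neq1$ is $q$-full. Then $\Gamma/C_\Gamma(\widehat W)$ is metacyclic or lies in $GL_2(3)$. But it has $V$ as a chief factor, and $n\ge6$. So $r\notin\{s,s'\}$. Both primes are then odd, so $n\ge15$, and we may take $s\ge5$.

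*Step 1: $E$ fixes every summand of any direct decomposition of $\widehat W$ permuted by $\Gamma$.*

Otherwise let $\Omega$ be the set of $E'$-orbits of summands, and put $k=|\Omega|$. The group $V$ acts on $\Omega$ without fixed points. Every subset of $\Omega$ is the support of some $\mu$, so it is invariant under a conjugate of $Q$ or $S$. Modulo $E'$ there are at most $|V|+|V||X_s|\le|V|^2$ such conjugates.

Since $C_V(Q)=1$, the group $Q$ fixes at most one point of each $V$-orbit. The group $S$ also fixes at most $k/2$ points. This is clear if the $V$-orbits are regular. If they are not, take $T\le X_s$ whose order is a primitive prime divisor of $r^n-1$. It permutes the proper nonzero subspaces of $V$ semiregularly, and $S$ fixes at most one in each $T$-orbit. Apply this to the point stabilizers $V_\omega$.

Hence $2^k\le|V|^2\,2^{3k/4}$, that is, $k\le8\log_2|V|$. On the other hand, the stabilizer of $V_\omega$ in $X_s$ acts fixed-point-freely on $V/V_\omega$. This gives $k>|X_s|>|V|^{1/2}$. The two bounds are incompatible when $|V|\ge2^{15}$.

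*Step 2: for $\mu\ne1$, the image $Y_\mu$ of $E_\mu$ in $V$ has dimension at most $n/3$ or is a line over $\mathbb F_{r^{n/2}}$.*

Assume the dimension exceeds $n/3$. Then neither a Sylow $q$-subgroup nor a Sylow $s$-subgroup centralizes $Y_\mu$. So $J=\Gamma_\mu$ is neither $q$-full nor $s$-full. By (2.1), its index is prime to $qs$, and $q\perp s$ in $J$.

Now $R_q(J)\le E_\mu$ is nilpotent and $S$ is abelian. So $s\prec q$ is impossible in $J$, by Lemma 3. Hence $q\prec s$ in $J$.

As $R_q(J)$ maps onto $Y_\mu$, Lemma 3 shows that $R_s(J)$ is irreducible on $Y_\mu$. It acts by multiplications, so $Y_\mu\ne V$ is a line over a proper subfield.

*Step 3: the contradiction.*

Let $E_1$ be the group induced by $E$ on a homogeneous component of $\widehat W$. By Step 1, its characteristic abelian subgroups are cyclic. By P. Hall's theorem, $E_1$ is a central product of two groups. The first, $E_0$, is trivial ($h=0$) or extraspecial of order $r^{2h+1}$. The second is cyclic, dihedral, semidihedral or quaternion. So the rank $d$ of $E_1/\Phi(E_1)$ is at most $\min(n,2h+2)$.

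The group $E_0$ has elementary abelian subgroups of rank $\max(h-1,0)$ meeting its centre trivially. Each fixes some $\mu\ne1$ in the component, and then
$$\dim Y_\mu\ge n-d+h-1\ge n-d/2-2>n/3 .$$
So $Y_\mu$ is a line over $\mathbb F_{r^{n/2}}$, and $d\ge n-4\ge26$.

Choose two such subgroups that intersect nontrivially and do not commute. Their lines meet nontrivially, so they coincide. As $\Phi(E_1)$ is cyclic and centralizes $E_0$, taking a commutator shows that $Z(E_0)$ fixes $\mu$. This is impossible. ∎

Since $\mathcal C$ is not a star, $A$ contains a prime $s\ne r$. It is odd, and $r^n\neq2^6$ because $s\nmid r^n-1$. So $r^n-1$ has a primitive prime divisor $t>n$. Let $T\le X_s$ have order $t$.

The group $T$ is normal in $H$, and the elements centralizing it are those acting on $V$ by multiplications. So $T\le X_{s'}$ for all $s'\in A$, and $Q$ acts by multiplications for all $q\in B$.

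For $s\in A$, call $1\ne\theta\in{\rm Irr}(P)$ *$s$-bad* if $s$ divides some degree of $G$ over $\theta$. Such a $\theta$ is nonlinear. Call $s$ *bad* if an $s$-bad character exists, and *good* otherwise.

For $q\in B$ we have $N_q=PQ$ with $Q$ abelian. So $q$ divides all degrees over $\theta$ if $Q$ moves $\theta$, and none otherwise. Therefore:

**(3.2)** $s\perp q$ if and only if $Q$ fixes every $s$-bad character.

We also have:

**(3.3)** If $N_r'\le P$, then $r$ is closed and $N_r'=P'$.

Indeed, $N_r$ is then an $r$-group, so $P'\le N_r'\le\Phi(G)$, while $V$ is complemented. This applies in the exceptional case of (3.1), where $P$ is consequently nonabelian.

**Lemma 7.**

1. Suppose $G$ induces on $V$ a multiplication of prime order $u$, and $u\perp v$. Then either $u\in B$ and $v\in A$, or $v=r$ is closed and $N_r'=P'$.
2. Suppose $P$ is nonabelian and $u\perp r$. Then either $r\in A$, or $r$ is closed, $N_r'=P'$ and $u\in A\cup B$.

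*Proof.* (1) The prime $u$ divides all nontrivial orbit lengths on ${\rm Irr}(V)$. So Lemma 1 applies to $H$ and $v$.

If a Sylow $v$-subgroup acts nontrivially on $V$, then $R_v'=P$ as in Lemma 3. By (2.2), $u\prec v$. As $u$ is not closed, $R_u=P$.

Otherwise $N_v'\le P$. If $v\ne r$, then $N_v$ centralizes $P$ and is abelian, which is false. Now use (3.3).

(2) Assume $r\notin A$, and fix $s\in A$.

First suppose that $U$ centralizes $V$. Then $N_u\le C=C_G(P)$. Lemma 1 gives $[C,R_s]\le P$, so $R_s$ centralizes $C'$ by the three subgroups lemma. By (F3), $P'\not\le N_u'$. Take a chief factor $N_u'/M$ and a character of $G/M$ that is nontrivial on both $N_u'$ and $P'$. Its degree is divisible by $ru$, a contradiction. So $U$ acts nontrivially on $V$.

*Case 1: $U$ centralizes $T$.* By (1), there is a normal Sylow $r$-subgroup $E$ with $E'=P'$. The group $R_u$ centralizes $V$, and hence $E'/\gamma_3(E)$. So Lemma 4(i) holds, and $P\le R_u\le E$. Since $u\perp r$, Lemma 5 applies to $R_u$.

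As $[E,R_s]\le P$, we can write $R_u/P'=V\oplus V_1$ with $X_s$ trivial on $V_1$. Commutation with a nonzero element of $V_1$ would map $V\oplus V_1$ onto $P'$ equivariantly, contrary to (F3). Thus $R_u=P$. Now $U$ is abelian and fixes all nonlinear characters of $P$. The argument for (3.2) gives $u\perp s$, so $u\in B$.

*Case 2: $U$ does not centralize $T$.* Then $R_u$ induces on $V$ a group of multiplications containing $T$. So $P\le R_u'$, and $r\prec u$ by (2.2). As $V$ is complemented and is centralized by $R_u'$, it is a quotient of $R_u'$.

If $r$ were not closed, Lemma 3 would apply in type (b), since $t$ is odd. It would give $R_u'=R_r$, which has no nontrivial $r$-quotient. So $r$ is closed, and Lemma 4(ii) holds.

Keep $E$ and $M$ from that lemma, and regard $T$, $X_s$, $U$ and $X_u=R_u(G/E)$ as subgroups of an $r$-complement. Then $E=PC$ with $C=C_E(X_s)$. Since $T\le X_u$ is fixed-point-free on $M$, the image of $C'$ in $M$ is trivial. Also $[P,E]\le P'$. Hence $E'=P'$, and $M$ is a quotient of $\bigwedge^2V$.

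By (F3), the image of $[P,C]$ in $M$ is trivial too. Thus $E/\gamma_3(E)=\bar P\times\bar C$. Take a nonlinear $\theta\in{\rm Irr}(\bar P)$ fixed by $U$. It is fixed by no other Sylow $u$-subgroup of the complement. So $U$ fixes every $\theta\times\mu$ with $\mu\in{\rm Irr}(\bar C)$, and therefore $U$ centralizes $E/P$. It follows that $C_H(V)$ normalizes the image of $U$ in $H$.

Both $V$ and $M$ are faithful irreducible $X_u$-modules, so $|M|=r^n$ and $u\nmid r^n-1$. On both modules, $U$ induces a group of the same order as on $X_u$. By (F2), each nontrivial $\lambda\in{\rm Irr}(V)$ is fixed by a conjugate of $U$. As $H_\lambda/C_H(V)$ is cyclic, $H_\lambda$ is $u$-full.

Hence $u$ divides no degree over any nontrivial character of $P$. So $u\perp q$ for $q\in B$, and $u\in A$. ∎

Consequently:

**(3.4)** $\mathcal C\subseteq A\cup B\cup\{r\}$. Every prime dividing some $|X_s|$ is complete or lies in $B$. If $P$ is nonabelian, all non-neighbours of $r$ lie in $A\cup B$.

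## 4. The Lie ring

For an automorphism $\sigma$ of $F$, let $\mathfrak t=\bigoplus_{d\ge1}F\tau^d$ have the bracket
$$[x\tau^j,y\tau^i]=(xy^{\sigma^j}-yx^{\sigma^i})\tau^{i+j}.$$
An element $\xi\in F^\times$ acts on $F\tau^d$ as multiplication by $\xi^{1+\sigma+\dots+\sigma^{d-1}}$. Field automorphisms act on coefficients.

**Lemma 8.** Let $1\neq D\le{\rm Aut}(F)$ have order prime to $r|F^\times|$, and put $X_D=[F^\times,D]$. Let $X_DD$ act on an $r$-group $P$, preserving a series $P=P_1\ge P_2\ge\dots\ge1$ with $[P_i,P_j]\le P_{i+j}$ and factors $L_i$. Fix $j$, and suppose that:

1. $L_j=F$, with $D$ acting naturally and $X_D$ acting faithfully by multiplications;
2. $[a,L_i]\supseteq[L_{i+j},D]$ for all $i\geq1$ and all nonzero $D$-fixed $a\in L_j$.

Then every $x\in P_j\setminus P_{j+1}$ is $PX_D$-conjugate into $C_P(D)$, and no nontrivial element of $X_D$ fixes its class.

Both hypotheses hold if $\bigoplus L_i$ is an equivariant graded quotient of $\mathfrak t$, $L_j\neq0$, and $D\le\langle\sigma^j\rangle$.

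*Proof.* Since $F^\times=X_D\times(F^D)^\times$, we may assume that the image $a$ of $x$ is $D$-fixed. If $x\in C_P(D)P_m$ with $m>j$, then by (2) conjugation by a suitable element of $P_{m-j}$ moves $x$ into $C_P(D)P_{m+1}$. Induction proves the first claim. The second follows from (1).

In $\mathfrak t$, any $\xi$ acting trivially on $F\tau^j$ is fixed by $\sigma^j$, and hence by $D$. So $X_D$ is faithful and irreducible there, which gives (1).

Suppose $ay^{\sigma^j}=ya^{\sigma^i}$ with $y\neq0$. The $X_D$-component of $y$ is then fixed by $\sigma^j$, so $y\in F^D$. Hence bracketing with $a$ is bijective on the additive group $[F,D]$, which gives (2). ∎

Return to Section 3, and assume $r\notin A$. The normal subgroup $\prod_{p\in A\cup B}N_p$ is then a coprime extension of $P$. Let $H_0\le\Gamma L_1(F)$ be the group induced on $P$ by a complement. We may assume that a Hall $A$-subgroup of $H_0$ consists of field automorphisms.

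Call a nontrivial class *$s$-bad* if its stabilizer in $H_0$ is not $s$-full. By Lemma 1, (2.1) and [8, 13.24], the $s$-bad classes and the $s$-bad characters correspond equivariantly. So (3.2) holds for classes. Applying the same correspondence to quotients gives:

**(4.1)** If $s\perp q$, then $Q$ fixes every $s$-bad class of every quotient $P/\gamma_i(P)$.

No class outside $P'$ is bad. A nontrivial class fixed by a nontrivial element of $X_s$ is $s$-bad. The conclusion of Lemma 8 for $D=S$ implies that the class is not $s$-bad.

**Proposition 9.** If two bad primes $s,s'\in A$ have a common non-neighbour $q\in B$, then all bad primes have the same non-neighbours in $B$.

*Proof.* Put $D=SS'$, $e=|D|\ge15$ and $X=X_D$. Then $|X|=(w^e-1)/(w-1)$, where $w=r^{n/e}$. Put $L_i=\gamma_i(P)/\gamma_{i+1}(P)$.

**Step 1: weights.** Extend scalars to $F$. Then $L_1$ has a basis $e_i$, $i\in\mathbb Z/n$, in which $x\in V$ is $\sum x^{r^i}e_i$. An element $\xi\in X$ acts on $e_i$ as $\xi^{r^i}$, and we say that $e_i$ has *weight* $r^i$. Field automorphisms shift the indices, as does the Frobenius map on scalars.

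A *family* consists of the shifts of one Lie monomial in the $e_i$. Either all its members vanish or none does. A family is *free* if its $n$ weights are distinct.

Two sums of at most four powers of $r$ that agree modulo $|X|$ also agree modulo $r^n-1$. To see this, reduce both modulo $w^e-1$. Together they have at most eight nonzero digits in base $w$. Multiplying by a power of $w$ makes both top digits zero, and then both are smaller than $|X|$. So weights of degree at most four are nontrivial and can be compared by their cyclic base-$r$ expansions.

On a layer spanned by one family, a multiplication acts either trivially or fixed-point-freely. By (3.2):

**(4.2)** The proposition holds if all bad classes lie in the last nontrivial term $\gamma_c(P)$, and $L_c$ is spanned by one family.

**Step 2: the count.** We claim that $\dim[L_i,D]\le n-n/e$ for all $i$.

Assume $i\ge2$ and $\gamma_{i+1}=1$. Put $C=C_P(D)$ and take $x\in C\setminus P'$. The stabilizer of each class in $xP'$ is $s$-full and $s'$-full, and it lies in the cyclic stabilizer of $xP'$. So the class is $D$-fixed and meets $C$ in a single $C$-class. Since $L_i$ is central,
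$$|P'|=\sum_{y\in C\cap xP'}\frac{|P:C|}{|C_P(y):C_C(y)|}\le\frac{|C\cap P'|\,|P:C|}{|[L_i,D]|}=\frac{|P'|\,|[V,D]|}{|[L_i,D]|}.$$
This proves the claim.

A nonzero free family already contributes $n-n/e$. Modulo its span, $D$ acts trivially, and hence so does $X=[X,D]$. Thus:

**(4.3)** If $L_i$, with $i\le4$, contains a nonzero free family, that family spans $L_i$.

The elements $[e_i,e_j]$ have distinct weights, and their families are free unless $j-i=n/2$. As bad primes exist, $L_2\ne0$. So there is $k$ such that $[e_i,e_j]\ne0$ exactly when $j-i=\pm k$. Let $\sigma$ be the map $x\mapsto x^{r^k}$.

**Step 3: if $r=2$, then $[e_i,[e_i,e_j]]=0$ and $\gamma_2^2\le\gamma_4$.** Squaring induces a map $f:L_1\to L_2$ and an additive map $\pi:L_2\to L_3$. They satisfy
$$f(x+y)=f(x)+f(y)+[x,y],\qquad [f(x),y]=[x,[x,y]]+\pi[x,y].$$
The map $f(x)-\sum_{i<j}x^{2^i+2^j}[e_i,e_j]$ is additive and $X$-equivariant. It vanishes because $L_1$ and $L_2$ share no weight. Substituting and comparing coefficients gives
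$$[e_{i-1},[e_{i-1},e_j]]=\pi[e_i,e_j].$$
If $\pi\ne0$, the set $\{\pm k\}\subset\mathbb Z/n$ is therefore closed under adding 1, which is absurd. So both sides vanish.

**Step 4: the case $k=n/2$.** By (4.2), it suffices to show that $L_3=0$. By the Jacobi identity, $L_3$ is spanned by the family $[e_i,[e_i,e_{i+k}]]$. Suppose this family is nonzero. Then $r$ is odd and the family is free. We may assume $\gamma_4=1$.

Let $F_1=F^\sigma$, let $X_1=[F_1^\times,D]$, and let $Y\le P$ be the preimage of $F_1\subset V$. The $r$th power map $L_1\to L_2$ is zero, by weights. So $Y/\gamma_3$ is elementary abelian, and it splits as $F_1\oplus L_2$ under $X_1D$. Let $Y_1$ be the preimage of the first summand.

The $X_1$-weights of $\bigwedge^2F_1$ are $r^i+r^j$ with $i\ne j$ modulo $n/2$. Those of $L_3$ are $3r^i$. These differ, by Step 1 applied to $F_1$, so $Y_1$ is abelian.

Take a $D$-fixed $x\in Y_1\setminus P'$. Its centralizer modulo $\gamma_3$ is $Y=Y_1\gamma_2$. So the classes meeting $x\gamma_3$ correspond to the elements of $L_3/[x,L_2]$. All these classes are $D$-fixed, so $n-n/e\le\dim L_2=n/2$. This is false.

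**Step 5: the first layers when $k\ne n/2$.** Now $L_2=F$, with $[x,y]=xy^\sigma-yx^\sigma$. The classes of $P/\gamma_3$ over $1\in V$ correspond to the elements of $F/(\sigma-1)F\cong F^\sigma$. None of these classes is bad, so $U\le\langle\sigma\rangle$ for every $u\in A$. In particular, the order $\ell$ of $\sigma$ is divisible by $e$.

Write $a_j=e_{i+jk}$, where $i$ is arbitrary. Write $E_{jl}=[a_j,a_{j+1},\dots,a_l]$ for the left-normed bracket. Then $L_3$ is spanned by the families
$$[a_0,E_{01}],\qquad[a_1,E_{01}],\qquad E_{02}.$$
For odd $r$ these are free and have disjoint sets of weights. For $r=2$ the first two vanish and the third is free. So at most one is nonzero.

**Step 6: one of the first two families is nonzero.** Replacing $k$ by $-k$ if necessary, assume it is the first. Then $r$ is odd, $L_3=F$, and the bracket $L_1\times L_2\to L_3$ is field multiplication. If $L_4=0$, Lemma 8 shows that all bad classes lie in $\gamma_3$, and (4.2) applies.

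Suppose $L_4\ne0$, and work modulo $\gamma_5$. The element $E_{01}$ commutes with every generator except $a_0$. It follows that $[L_2,L_2]=0$, and that $L_4$ is spanned by the family $[a_0,[a_0,E_{01}]]$.

Let $u\in A$. The weights of $L_4$ have one or two nonzero digits, so the odd-order group $U$ moves some $z\in L_4$. Take a $U$-fixed $y\in\gamma_2$ mapping to $1\in L_2=F$. Its centralizer modulo $\gamma_4$ is the abelian group $\gamma_2$. So distinct elements of $yL_4$ are not conjugate, and the class of $yz$ is $u$-bad.

Let $v\in B$ with $v\perp u$. By (4.1), the Sylow $v$-subgroup centralizes $L_2$. We may therefore choose $y$ fixed by it as well. It then fixes $z$, so it centralizes $L_4$. Its elements satisfy $\xi^{1+\sigma}=\xi^{3+\sigma}=1$, so $v=2$. Thus every prime of $A$ has 2 as its only non-neighbour in $B$, and the proposition holds.

It remains to exclude the case $[a_0,E_{01}]=[a_1,E_{01}]=0$. Put $z=[a_1,E_{02}]$. Expanding the two bracketings of $E_{02}$ gives $z=[E_{01},E_{12}]=-z$.

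**Step 7: $z=0$ is impossible.** Let $d<\ell/3$. Each $a_m$ with $0\le m\le d$ commutes with $E_{0d}$. Indeed, $E_{0d}$ can be bracketed so that $a_m$ and its neighbours form one block. The element $a_m$ commutes with that block and with all remaining letters.

So in degrees $d\le\ell/3$, the map $x\tau^d\mapsto\sum_i x^{r^i}E_{0,d-1}$ commutes with bracketing by degree one. In these degrees $\mathfrak t$ is generated by degree one. Hence, in these degrees, the Lie ring of $P$ is a quotient of $\mathfrak t$.

Let $d_s$ be least with $S\not\le\langle\sigma^{d_s}\rangle$. It is a power of $s$, and $d_s\le\ell/3$. If $L_{d_s}=0$, Lemma 8 shows that $s$ is good. So $L_{d_s}\ne0$.

The nontrivial subgroup $[(F^{\sigma^{d_s}})^\times,S]$ of $X_s$ centralizes this layer. By (4.1), so does $Q$. That is,
$$\xi^{1+\sigma+\dots+\sigma^{d_s-1}}=1\qquad(\xi\in Q).$$
Hence $\sigma^{d_s}$ centralizes $Q$. So does $\sigma^{d_{s'}}$, and therefore so does $\sigma$. Now $\xi^{d_s}=1$, which gives $q=s$, a contradiction.

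**Step 8: $z\ne0$ is impossible.** Here $r=2$. The map $\xi\mapsto\xi^{1+\sigma}$ is injective on $X$. So the family $z$, which has weights $2^i(1+\sigma)^2$, is free and shares no weight with $L_2$. Its weights have at most three nonzero digits, while those of $E_{03}$ have four. By (4.3), $E_{03}=0$ and $L_4=F$. The brackets into $L_4$ are
$$[x,v]=x^\sigma v\ \text{ on }L_1\times L_3,\qquad [x,y]=xy^\sigma+yx^\sigma\ \text{ on }L_2\times L_2 .$$

By the Jacobi identity, $z$ commutes with all generators other than $a_0,a_2$. So $L_5$ is spanned by the families $[E_{01},[E_{01},a_2]]$ and $[E_{12},[E_{12},a_0]]$.

From $\gamma_2^2\le\gamma_4$ and the identity $[x^2,y]=[x,y][x,y,x][x,y]$, we get $\gamma_3^2\le\gamma_5$ and $\gamma_4^2\le\gamma_6$. So squaring induces a map $L_2\to L_4$ and an additive map $\pi:L_3\to L_5$. With $b_i=[e_i,e_{i+k}]$, the computation of Step 3 gives
$$[b_{i-1},[b_{i-1},e_j]]=\pi[b_i,e_j].$$
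Now $[b_i,e_j]\ne0$ exactly when $j-i\in\{2k,-k\}$, and this set is not closed under adding 1. So $\pi=0$ and $L_5=0$.

We may assume $s\ge5$, so that $S\le\langle\sigma^6\rangle$. The first three layers agree with $\mathfrak t$. The brackets displayed above then verify Lemma 8 for $S$ and $j=2,3,4$. So $s$ is good, a contradiction. ∎

## 5. Necessity

We prove Theorem B and show that $\mathcal C$ is tame. Stars are tame, and so are connected induced subgraphs of tame graphs. So this also proves (1)⇒(3) in Theorem A.

For $\emptyset\ne I\subseteq A$, let $d_I$ be the $I$-part of $n$, and let $p_I$ be a primitive prime divisor of $r^{d_I}-1$. The exceptions to Zsigmondy's theorem do not arise, because no prime of $A$ divides $r^n-1$. The prime $p_I$ divides $|X_s|$ for each $s\in I$. By (3.4), these are $2^{|A|}-1$ primes, each complete or in $B$.

**Case 1: $P$ is abelian.** By (3.2), $\mathcal C$ is complete bipartite on $A,B$. The primes $p_I$ give $b+m\ge2^a-1$.

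**Case 2: $P$ is nonabelian, and $Q$ fixes all its nonlinear characters for some $q\in B$.** This includes the cases $r\in A$ and $r\perp q$.

By Lemma 5, $P'$ is central, $|P'|<|V|$, and the nonlinear characters vanish outside $P'$. So $T$ centralizes $P'$ and fixes these characters. They are therefore $s$-bad for every $s\in A$: for $s=r$ this is clear, and otherwise apply (2.1) in $N_s$.

By (3.2), the Sylow subgroups for all primes of $B$ fix them. Thus $\mathcal C$ is complete bipartite, with one side $B$ and the other $A$ or $A\cup\{r\}$. If that side is $A$, we finish as in Case 1.

Otherwise $a=|A|+1$, and the primes of $A$ are odd. Lemma 5 provides a nondegenerate alternating form on $V$, preserved by $Q$ for every $q\in B$. So $n$ is even, and $r$ has even order modulo every odd $q\in B$. Hence all $2^{a-1}-1$ primes $p_I$ are complete. Primitive prime divisors of $r^{2d_I}-1$ supply as many further primes, each complete or in $B$. This proves Theorem B(1) in this case.

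**Case 3: the remaining case.** Here $r\notin A$, and $r$ is a vertex. Either $r$ is complete, or its non-neighbours are exactly the good primes.

In the complement, every good prime is joined to all of $B$. By Proposition 9, the neighbourhoods of the bad primes are all equal or pairwise disjoint. As $\mathcal C$ is not a star, it contains $A\cup B$. So $\mathcal C$ is tame, with one side $A$. The primes $p_I$ and $r$ give $b+m\ge2^a$.

Suppose $a=2$ and $\mathcal C$ is not complete bipartite. Then one prime $s$ is bad and the other, $s'$, is good. So $\mathcal C=\Lambda(b-c,c)$ for some $c$. An $s$-bad character is nonlinear and has trivial stabilizer in $X_{s'}$. Hence $s$ is adjacent in $\Delta(G)$ to $r$, $p_{\{s'\}}$ and $p_{\{s,s'\}}$. This gives $c+m\ge3$. ∎

## 6. Constructions

Let $A=A_0\sqcup A_1$ be a set of large primes, with both parts nonempty. Let $n$ be their product, and let $r\equiv-1\pmod n$ be prime. Then $n$ is prime to $r(r^n-1)$. Let $\sigma$ be the Frobenius automorphism of $F=\mathbb F_{r^n}$, and put $X=[F^\times,\sigma]$.

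We take $G=P\rtimes(X\rtimes\langle\sigma\rangle)$ for suitable $r$-groups $P$ with top layer $F$. All primes dividing $|G|$ are at least $\min A$. The set $A$ is a clique of $\Delta(G)$, and so is the set of prime divisors of $|X|$. As in Section 4, a prime $s\in A$ and a prime $q$ dividing $|X|$ are non-adjacent exactly when $Q$ fixes every $s$-bad class.

### Equal neighbourhoods

Choose $A$ inside an interval $(y,2y)$. Then $n$ is prime to $2^n+1$. For $s\in A_1$, pick a prime $q_s$ dividing $(2^s+1)/3$, so that $-2$ has order $s$ modulo $q_s$.

By Dirichlet's theorem, we may require $r\equiv-2$ modulo a power of each $q_s$ that does not divide $2^n+1$. We may also require $r\equiv-1$ modulo every other prime divisor of $2^n+1$.

Let $L=L_1\oplus L_2\oplus L_3$ with each $L_i=F$. Define the bracket by $xy^\sigma-yx^\sigma$ on $L_1\times L_1$ and by field multiplication on $L_1\times L_2$. The Jacobi identity follows by expansion. Let $\xi\in X$ act on the three layers as $\xi$, $\xi^{1+r}$, $\xi^{2+r}$. Let $P$ be the group given by the Lazard correspondence.

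By Lemma 8, all bad classes lie in $L_3$. The kernel $K$ of $X$ on $L_3$ has order dividing $\gcd(r+2,r^n-1)$, which divides $2^n+1$. By the choice of $r$, the group $K$ is the product of the Sylow $q_s$-subgroups of $F^\times$ for $s\in A_1$. It meets $X_s$ nontrivially exactly when $s\in A_1$.

So the primes of $A_0$ are good. For $s\in A_1$, all nontrivial elements of $L_3$ are $s$-bad. For $s\in A_0$, let $q_s$ be a primitive prime divisor of $r^s-1$. In the complement of $\Delta(G)$, the set $A_0$ is then joined to every $q_s$, while $A_1$ is joined exactly to the $q_s$ with $s\in A_1$.

For large $A_0$ and $A_1$, this complement contains any given tame graph of the equal type as an induced subgraph.

### Disjoint neighbourhoods

We use the groups of Isaacs [9], whose class-three case appears in [12, 5]. Choose $c$ with $A_1\subset(c/2,c]$ and $\min A_0>c$. For each $s\in A$, choose a large finite set $B_s$ of primes congruent to 1 modulo $s$. Take these sets disjoint from each other and from $A$. Require that $r$ have order $s$ modulo each prime of $B_s$.

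Let $P$ be the group of units with constant term 1 in $F[\tau;\sigma]/(\tau^{c+1})$. Its filtration by powers of $\tau$ has a truncation of $\mathfrak t$ as Lie ring. By Lemma 8, the primes of $A_0$ are good. For $s\in A_1$, an $s$-bad element has the form $x=1+a\tau^s+\cdots$ with $a\ne0$.

Fix $s\in A_1$, and put $F_1=\mathbb F_{r^s}$ and $X_1=[F_1^\times,S]$. Then $X_1$ is the kernel of $X$ on $F\tau^s$, and it contains $Q$ for every $q\in B_s$. The class of $1+\tau^s$ is $s$-bad. So $s$ is adjacent to every prime of $B_{s'}$ for $s'\ne s$.

We show that $X_1$ fixes every $s$-bad class. By Lemma 8 with $D=\langle\sigma^s\rangle$, we may assume that $x\in C=C_P(\sigma^s)$. Its coefficients then lie in $F_1$, and $\tau^s$ is central over $F_1$.

*Suppose $a\notin\mathbb F_r$.* For $0<i\le c-s<s$, the map
$$b\tau^i\mapsto[a\tau^s,b\tau^i]=b(a-a^{\sigma^i})\tau^{s+i}\qquad(b\in F_1)$$
is bijective. So $x$ is conjugate to $1+a\tau^s$, which $X_1$ fixes.

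*Suppose $a\in\mathbb F_r$.* Write $x=1+ay\tau^s$, with $y$ in $C$ taken modulo $\tau^{c-s+1}$. The correspondence $x\leftrightarrow y$ is $CX_1S$-equivariant. If $y=1$, then $X_1$ fixes $x$.

If $y\ne1$, apply Lemma 8 over $F_1$ with $D=S$. The $C$-class of $x$ is then fixed by a conjugate of $S$, and by no nontrivial element of $X_1$. By coprime action, elements of $C$ that are conjugate in $P$ are conjugate in $C$. So the $P$-class of $x$ has trivial stabilizer in $X$, and it is not $s$-bad.

Thus, within $A\cup\bigcup B_s$, the complement joins $A_0$ to all the sets $B_s$, and joins $s\in A_1$ exactly to $B_s$. Every tame graph of the disjoint type is an induced subgraph of such a graph.

## 7. Completion of the proofs

We use two operations. The direct product of groups with disjoint vertex sets has the join as its degree graph. Multiplying by a nonabelian $p$-group makes $p$ a complete vertex and changes no other adjacency.

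**Theorem A.** Assume (3). Section 6 realizes each component of the complement as an induced subgraph, using arbitrarily large primes. Take the direct product of such groups with coprime orders, and make all unwanted vertices complete. Further complete vertices can be added freely. This gives (2). Clearly (2) implies (1), and Section 5 proved that (1) implies (3). ∎

**Theorem C.** In Theorem B, $a\ge3$ requires at least nine vertices. So $a=2$, and the stated conditions are necessary.

Give $K_{2,b}$, for $b\ge2$, the *cost* $2+\max(b,3)$, and give $\Lambda(b,c)$ the cost $2+b+\max(c,3)$. The cost counts the vertices of the component together with the complete vertices it requires. Non-star components have at least four vertices and cost at least five. So there is at most one.

The complements of $K_{2,b}$ for $3\le b\le6$ occur [13, 2, 11, 14]. On six, seven and eight vertices, one, two and three graphs of diameter three are constructed in [12], [11] and [14] respectively. By the necessity just proved, these are the complements of all six graphs $\Lambda(b,c)$ with $c\ge3$ and $b+c\le6$.

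Making vertices complete now realizes $K_{2,2}$, $\Lambda(b,1)$ and $\Lambda(b,2)$ at their costs.

A star is realized with arbitrarily large primes by an extraspecial group of order $p^3$ and exponent $p$, extended by a diagonal subgroup $C\le SL_2(p)$. The degrees of this group are $1$, $|C|$ and $p$. Direct products complete the proof of sufficiency.

There are 2, 4, 5, 6 components of cost 5, 6, 7, 8 respectively. Let $\mathsf p$ be the partition function, with value zero on negative integers. The number of graphs occurring on $N\le8$ vertices is
$$\mathsf p(N)+2\,\mathsf p(N-5)+4\,\mathsf p(N-6)+5\,\mathsf p(N-7)+6\,\mathsf p(N-8).$$
For $N=5,6,7,8$ this equals $9,17,28,47$. ∎

**Corollary D.** Let $x,y$ be at distance three. In the complement they are adjacent, and every other vertex is joined to one of them. So the complement is connected and tame, say with $x\in A$ and $y\in B$. Every neighbourhood of a vertex of $A$ contains $y$. Hence those different from $B$ are all equal, which gives the stated shape.

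In the first construction of Section 6 the graph is connected, and a prime of $A_0$ is at distance three from $q_s$ for $s\in A_1$. There $\alpha=A_0$ and $\beta=A_1$, and their sizes are arbitrary. ∎

## References

1. Z. Akhlaghi, C. Casolo, S. Dolfi, K. Khedri, E. Pacifici, *On the character degree graph of solvable groups*, Proc. Amer. Math. Soc. 146 (2018), 1505–1513.
2. M. Bissler, J. Laubacher, M. L. Lewis, *Classifying character degree graphs with 6 vertices*, arXiv:1709.09278.
3. M. Bissler, T. Debowski, T. Hoelker, J. Laubacher, L. Ravaglia, G. Sivanesan, *On prime character degree graphs occurring within a family of graphs (iii)*, arXiv:2606.05331.
4. C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, *Groups whose character degree graph has diameter three*, arXiv:1607.05038.
5. S. Dolfi, R. Hafezieh, P. Spiga, *On the structure of the character degree graphs having diameter three*, arXiv:2402.19335.
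6. S. Dolfi, E. Pacifici, L. Sanus, V. Sotomayor, *Non-solvable groups whose character degree graph has a cut-vertex. I*, arXiv, July 2022.
7. G. Higman, *Suzuki 2-groups*, Illinois J. Math. 7 (1963).
8. I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
9. I. M. Isaacs, *Coprime group actions fixing all nonlinear irreducible characters*, Canad. J. Math. 41 (1989).
10. J. Laubacher, M. L. Lewis, L. Ravaglia, A. Summers, *Constructing solvable groups whose character degree graphs generalize the bowtie*, arXiv:2608.19374.
11. J. Laubacher, M. Medwid, D. Schuster, *Classifying character degree graphs with seven vertices*, arXiv:2308.01216.
12. M. L. Lewis, *A solvable group whose character degree graph has diameter 3*, Proc. Amer. Math. Soc. 130 (2002), 625–630.
13. M. L. Lewis, *Classifying character degree graphs with 5 vertices*, in Finite Groups 2003, 247–265.
14. M. L. Lewis, A. Summers, *Classifying prime character degree graphs with eight vertices*, arXiv:2603.15851.
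15. P. P. Pálfy, *On the character degree graph of solvable groups II. Disconnected graphs*, Studia Sci. Math. Hungar. 38 (2001).
16. C. B. Sass, *Character degree graphs of solvable groups with diameter three*, J. Group Theory 19 (2016).
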